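\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bbeta}{\boldsymbol{\beta}}

\title{A Short Proof of the Wavelet-Type Expansion of Generalized
Hermite Processes and of its Rate of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Pipiras, Ayache, Hamonier and Loosveldt obtained
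wavelet-type expansions for generalized Hermite processes of every order $d$.
They showed that the uniform error at scale $J$ is almost surely
$O(J^{d/2}2^{-\alpha J})$, where $\alpha+1/2$ is the self-similarity index.

We give a short proof of their three main theorems. It rests on one observation:
by Parseval's identity and the inequality
$\sum a_k^2\le\sup|a_k|\sum|a_k|$, the increments of the error are at most a
constant times $2^{-\alpha J}$ those of a Brownian motion, in quadratic mean.
Kolmogorov's dyadic argument then gives the uniform estimate, with
$(\log J)^{d/2}$ in place of $J^{d/2}$.
\end{abstract}

\section{Introduction and background}

Fractional Brownian Motion (FBM) \cite{MVN} is the basic Gaussian model of
self-similarity and long memory. Meyer, Sellan and Taqqu \cite{MST} expanded it
into a wavelet-type series which converges almost surely and uniformly on compact
intervals. In their series, the low frequencies are carried by the translates of
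one well-localized function, with coefficients built from a FARIMA sequence. We
first recall the ingredients of this construction.

\begin{Rmk}
The letters $\phi$ and $\psi$ denote the real-valued scaling function and mother
wavelet of a Meyer basis of $L^2(\R)$, see \cite{Dau}. Both lie in the Schwartz
class $\mathcal S(\R)$. With the convention
$\widehat f(\xi)=(2\pi)^{-1/2}\int e^{-i\xi x}f(x)\,dx$, the support of
$\widehat\phi$ is contained in $[-4\pi/3,4\pi/3]$, and that of $\widehat\psi$ is
compact and does not contain $0$. Complex powers are always principal ones.
\end{Rmk}

\begin{Def}
For $f\in\mathcal S(\R)$ and $h\in(1/2,1)$, the \emph{fractional primitive} of $f$
of order $h-1/2$ is
\begin{equation}\label{eq:prim}
f_h(u):=\int_\R\frac{(u-x)_+^{h-3/2}}{\Gamma(h-1/2)}f(x)\,dx
=\frac1{\sqrt{2\pi}}\int_\R e^{iu\xi}(i\xi)^{1/2-h}\widehat f(\xi)\,d\xi .
\end{equation}
The second equality is classical \cite[\S7]{SKM}. It shows that
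$\psi_h\in\mathcal S(\R)$.
\end{Def}

The function $\phi_h$ decays slowly. It is replaced in \cite{MST} by the following
one.

\begin{Def}
For $\delta\in(0,1/2)$, the \emph{fractional scaling function}
$\Phi_\Delta^{(\delta)}$ is given by
\[
\widehat\Phi_\Delta^{(\delta)}(\xi)
=\Big(\frac{1-e^{-i\xi}}{i\xi}\Big)^{\delta}\,\widehat\phi(\xi).
\]
The quotient extends smoothly to $\xi=0$ and avoids $(-\infty,0]$ for
$|\xi|<2\pi$, so that $\Phi_\Delta^{(\delta)}\in\mathcal S(\R)$. The
\emph{FARIMA coefficients} are defined by
$(1-z)^{-\delta}=\sum_{p\ge0}\gamma_p^{(\delta)}z^p$ for $|z|<1$. By Stirling's
formula, $\gamma_p^{(\delta)}=O(p^{\delta-1})$, so they are square summable.
\end{Def}

Hermite processes are the counterparts of FBM in higher Wiener chaoses, and arise
in non-central limit theorems \cite{DM,Taq}. We work with their generalization by
Bai and Taqqu \cite{BT}. Fix $d\in\N=\{1,2,\dots\}$ and
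\[
h_1,\dots,h_d\in(1/2,1)\quad\text{with}\quad h_1+\dots+h_d>d-1/2 .
\]
Let $I_d$ be the multiple Wiener integral of order $d$ with respect to a Brownian
motion on $\R$. The \emph{generalized Hermite process} is $X(t):=I_d(K_t)$,
$t\in\R_+$, where $K_t\in L^2(\R^d)$ is the kernel
\[
K_t(x_1,\dots,x_d):=\int_0^t\prod_{\ell=1}^d
\frac{(u-x_\ell)_+^{h_\ell-3/2}}{\Gamma(h_\ell-1/2)}\,du .
\]

Pipiras \cite{Pip} extended the expansion of \cite{MST} to the Rosenblatt process
($d=2$) and asked about higher orders. Still for $d=2$, Ayache and Esmili
\cite{AE} found an almost sure rate of convergence, by expanding the error on
tensor products of wavelets with different dilations. The problem was solved for
all $d$ by Ayache, Hamonier and Loosveldt \cite{AHL}. Their proof starts from almost
sure bounds on the individual random coefficients. It splits the translation
indices into sets which depend on $t$, replaces integrals over $[0,t]$ by
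integrals over $\R$ in the main term, and estimates four remainders, plus four more
for the truncated series. This splitting is also used in their later work on
simulation \cite{AHL2}. Almost sure bounds on coefficients likewise underlie the
recent treatment of Gaussian fields in \cite{DEL}.

Our aim is to prove the three main theorems of \cite{AHL} without these steps, by
estimating the increments of the error instead of its values. We keep the
fractional scaling function of \cite{MST}, the basis of \cite{AE} and the
generalized FARIMA sequence of \cite{Pip,AHL}. Our key estimate,
Lemma~\ref{lem:key}, is a form of Schur's test. Its closest precursor is the
variance bound for the main term in \cite[Lemmas 4.8 and 4.12]{AHL}. What we add
is that such a bound holds for every increment and every set of indices, so that
no remainder appears. The passage from increments to suprema is Kolmogorov's
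classical argument. For increment methods applied to other, Gaussian, wavelet
expansions, see \cite{KOP}.

Section~\ref{sec:results} explains the strategy and states the three theorems,
which are proved in Sections~\ref{sec:rep}, \ref{sec:rate} and \ref{sec:trunc}.
The textbook facts from probability that we use are stated in
Appendix~\ref{app}. No result of \cite{AE,AHL} is used in the proofs.

\section{Strategy, main results and basic ingredients}\label{sec:results}

We set $\beta_\ell:=1-h_\ell>0$, $\bbeta:=(\beta_1,\dots,\beta_d)$,
$\beta:=\beta_1+\dots+\beta_d$ and
\[
\alpha:=1/2-\beta=h_1+\dots+h_d-d+1/2\in(0,1/2).
\]
The uniform norm on an interval $I$ is denoted by $\|\cdot\|_{I,\infty}$. For
$J\in\N$ and $\bj,\bk\in\Z^d$, let
\[
\phi_{J,\bk}(x):=\prod_{\ell=1}^d2^{J/2}\phi(2^Jx_\ell-k_\ell),\qquad
\psi_{\bj,\bk}(x):=\prod_{\ell=1}^d2^{j_\ell/2}\psi(2^{j_\ell}x_\ell-k_\ell).
\]
The $\phi_{J,\bk}$, $\bk\in\Z^d$, form an orthonormal basis of a closed subspace
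$V_J$ of $L^2(\R^d)$. The $\psi_{\bj,\bk}$ form an orthonormal basis of
$L^2(\R^d)$, and those with $\max_\ell j_\ell<J$ form one of $V_J$. These are the
tensor products of the usual univariate bases \cite{Dau}.

Put $\Psi_{\bj,\bk}(u):=\prod_{\ell=1}^d\psi_{h_\ell}(2^{j_\ell}u-k_\ell)$.
Fubini's theorem, a change of variables and \eqref{eq:prim} give
\begin{align}
\langle K_t,\phi_{J,\bk}\rangle
&=2^{J\beta}\int_0^t\prod_{\ell=1}^d\phi_{h_\ell}(2^Ju-k_\ell)\,du,
\label{eq:coefphi}\\
\mathcal K_{\bj,\bk}(t):=\langle K_t,\psi_{\bj,\bk}\rangle
&=2^{\bbeta\cdot\bj}\int_0^t\Psi_{\bj,\bk}(u)\,du.\label{eq:coefpsi}
\end{align}
Fubini's theorem applies because $\int(u-x)_+^{h-3/2}|f(x)|\,dx$ is bounded in $u$
whenever $f$ is bounded and integrable. Localization will only be used in the
following form: if $f$ is bounded and rapidly decreasing, then
\begin{equation}\label{eq:M}
M(f):=\sup_{x\in\R}\sum_{k\in\Z}|f(x-k)|<\infty .
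\end{equation}
Note that $M(f)$ dominates both $\sup|f|$ and $\int|f|$.

\begin{Def}
The \emph{approximation process at scale $J$} is $X_J(t):=I_d(P_JK_t)$, where
$P_J$ is the orthogonal projection onto $V_J$. More generally, for
$S\subseteq(\Z^d)^2$, let $\Pi_S$ be the orthogonal projection onto the closed span
of $\{\psi_{\bj,\bk}:(\bj,\bk)\in S\}$, and let
\[
X^S(t):=I_d(\Pi_SK_t)=\sum_{(\bj,\bk)\in S}\varepsilon_{\bj,\bk}\,
\mathcal K_{\bj,\bk}(t),\qquad\varepsilon_{\bj,\bk}:=I_d(\psi_{\bj,\bk}),
\]
with convergence in $L^2(\Omega)$.
\end{Def}

The processes $X$ and $X_J$, as well as the errors in Theorems~\ref{thm:rate} and
\ref{thm:trunc} below, are all of the form $X^S$. Our strategy is to prove a single
maximal inequality, Proposition~\ref{prop:max}, valid for every $S$. It includes
the existence of continuous versions, with which we identify all these processes.

\begin{Def}
For $\bp\in\N_0^d$, where $\N_0=\N\cup\{0\}$, let
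$\gamma_\bp:=\prod_\ell\gamma_{p_\ell}^{(h_\ell-1/2)}$. The \emph{generalized
FARIMA sequence} is
\begin{equation}\label{eq:sigma}
\sigma_{J,\bk}:=\sum_{\bp\in\N_0^d}\gamma_\bp\,I_d(\phi_{J,\bk-\bp})
=I_d(\theta_{J,\bk}),\qquad
\theta_{J,\bk}:=\sum_{\bp\in\N_0^d}\gamma_\bp\,\phi_{J,\bk-\bp}\in V_J .
\end{equation}
The series converge in $L^2$, and $\|\theta_{J,\bk}\|_2^2=\sum_\bp\gamma_\bp^2$ is
finite and independent of $\bk$.
\end{Def}

\begin{Rmk}
The function $\theta_{J,\bk}$ is a tensor product, and the Wiener integral of its
$\ell$th factor is the term of index $k_\ell$ of a Gaussian FARIMA
$(0,h_\ell-1/2,0)$ sequence. Thus Wick's formula \eqref{eq:wick} expresses
$\sigma_{J,\bk}$ through usual FARIMA sequences, as in
\cite[Proposition 2.7]{AHL}. Applied to the partial sums over cubes, it also shows
that the first series in \eqref{eq:sigma} converges almost surely, since the
Gaussian series do.
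\end{Rmk}

\begin{Thm}\label{thm:rep}
For each $J\in\N$, almost surely, for all $t\in\R_+$,
\begin{equation}\label{eq:rep}
X_J(t)=2^{J\beta}\sum_{\bk\in\Z^d}\sigma_{J,\bk}\int_0^t\prod_{\ell=1}^d
\Phi_\Delta^{(h_\ell-1/2)}(2^Ju-k_\ell)\,du,
\end{equation}
and the series converges normally, hence uniformly, on compact intervals.
\end{Thm}

\begin{Thm}\label{thm:rate}
For each compact interval $I\subset\R_+$, there is a finite random variable $C$
such that, almost surely, for all $J\in\N$,
\[
\|X-X_J\|_{I,\infty}\le C\,\big(\log(2+J)\big)^{d/2}\,2^{-\alpha J}.
\]
\end{Thm}

The last theorem concerns finite sums. Given $T>2$ and $b,b',g>0$, let
$\mathcal S_N:=\mathcal S_N^+\cup\mathcal S_N^-$ for $N\in\N$, where
\begin{align*}
\mathcal S_N^+&:=\big\{(\bj,\bk):\ \min_\ell j_\ell\ge-2^{Nb},\
0\le\max_\ell j_\ell<N,\ \max_\ell|k_\ell|\le2^{N+1}T\big\},\\
\mathcal S_N^-&:=\big\{(\bj,\bk):\ \min_\ell j_\ell\ge-2^{Nb'},\
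\max_\ell j_\ell<0,\ \max_\ell|k_\ell|\le2^{Ng}\big\}.
\end{align*}

\begin{Thm}\label{thm:trunc}
There is a finite random variable $C$ such that, almost surely, for all $N\in\N$,
\[
\Big\|X-\sum_{(\bj,\bk)\in\mathcal S_N}\varepsilon_{\bj,\bk}\,\mathcal K_{\bj,\bk}
\Big\|_{[0,T],\infty}\le C\,\big(\log(2+N)\big)^{d/2}\,2^{-\alpha N}.
\]
\end{Thm}

Theorem~\ref{thm:rep} is Theorem 2.8 of \cite{AHL}. Since $\log(2+J)\le2J$,
Theorems~\ref{thm:rate} and \ref{thm:trunc} imply Theorems 2.12 and 2.14 of
\cite{AHL}, where the factors are $J^{d/2}$ and $N^{d/2}$.

From now on $T>0$ is fixed. The letter $c$ stands for finite constants, which may
change from line to line. They depend only on $d$, the $h_\ell$, the wavelet basis
and $T$, and in Section~\ref{sec:trunc} also on $b,b',g$.

\section{Proof of Theorem \ref{thm:rep}}\label{sec:rep}

We need one univariate identity, which goes back to \cite{MST}.

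\begin{Lemma}\label{lem:farima}
Let $h\in(1/2,1)$ and $\delta=h-1/2$. For all $x\in\R$,
\[
\phi_h(x)=\sum_{p\ge0}\gamma_p^{(\delta)}\,\Phi_\Delta^{(\delta)}(x-p).
\]
\end{Lemma}

\begin{proof}
For $0<r<1$, Fourier inversion gives
\[
\sum_{p\ge0}\gamma_p^{(\delta)}r^p\,\Phi_\Delta^{(\delta)}(x-p)
=\frac1{\sqrt{2\pi}}\int_\R e^{ix\xi}
\Big(\frac{1-e^{-i\xi}}{1-re^{-i\xi}}\Big)^{\delta}
(i\xi)^{-\delta}\,\widehat\phi(\xi)\,d\xi .
\]
The principal powers combine in this way because $1-e^{-i\xi}$ and $1-re^{-i\xi}$
have positive real parts for $0<|\xi|<2\pi$. Moreover,
$|1-e^{-i\xi}|\le|1-re^{-i\xi}|+(1-r)\le2|1-re^{-i\xi}|$. So we may let $r\to1$ by
dominated convergence, using \eqref{eq:M} on the left and the integrability of
$|\xi|^{-\delta}|\widehat\phi(\xi)|$ on the right. By \eqref{eq:prim}, the limit on
the right is $\phi_h(x)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:rep}]
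Let $a_\bk(t)$ be the integral in \eqref{eq:rep}. By \eqref{eq:M},
\[
\sum_{\bk\in\Z^d}\|a_\bk\|_{[0,T],\infty}
\le T\prod_{\ell=1}^dM\big(\Phi_\Delta^{(h_\ell-1/2)}\big)<\infty .
\]
As $\|\theta_{J,\bk}\|_2$ does not depend on $\bk$, \eqref{eq:hyper} yields
$\E\sum_\bk|\sigma_{J,\bk}|\,\|a_\bk\|_{[0,T],\infty}<\infty$. Hence the series in
\eqref{eq:rep} almost surely converges normally on $[0,T]$, for every integer $T$.
For the same reason, $G_t:=2^{J\beta}\sum_\bk a_\bk(t)\theta_{J,\bk}$ converges in
$V_J$, and the right-hand side of \eqref{eq:rep} is a continuous version of
$I_d(G_t)$. For $\bn\in\Z^d$, \eqref{eq:sigma}, Lemma~\ref{lem:farima} and
\eqref{eq:coefphi} give
\[
\langle G_t,\phi_{J,\bn}\rangle
=2^{J\beta}\sum_{\bp\in\N_0^d}\gamma_\bp\,a_{\bn+\bp}(t)
=2^{J\beta}\int_0^t\prod_{\ell=1}^d\phi_{h_\ell}(2^Ju-n_\ell)\,du
=\langle K_t,\phi_{J,\bn}\rangle,
\]
the exchange of sum and integral being justified by \eqref{eq:M}. Thus
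$G_t=P_JK_t$.
\end{proof}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

For $\bj\in\Z^d$, set $m(\bj):=\max(0,j_1,\dots,j_d)$ and
$w_\bj:=2^{2\bbeta\cdot\bj-m(\bj)}$. We start with three bounds, valid for all
$\bj,\bk\in\Z^d$, $u\in\R$ and $J\in\N_0$:
\begin{gather}
\sum_{\bk\in\Z^d}|\Psi_{\bj,\bk}(u)|\le c,\label{eq:A}\\
\int_0^T|\Psi_{\bj,\bk}(u)|\,du\le c\,2^{-m(\bj)},\label{eq:B}\\
\sum_{\bj:\,m(\bj)\ge J}w_\bj\le c\,2^{-2\alpha J}.\label{eq:C}
\end{gather}
The sum in \eqref{eq:A} factorizes and is at most $\prod_\ell M(\psi_{h_\ell})$.
This also proves \eqref{eq:B} when $m(\bj)=0$. Otherwise $m(\bj)=j_\ell$ for some
$\ell$; we integrate the $\ell$th factor of $|\Psi_{\bj,\bk}|$ over $\R$ and bound
the other factors by their suprema. Finally, \eqref{eq:C} follows by summing over
$n\ge J$ the inequality
\[
\sum_{\bj:\,m(\bj)=n}w_\bj\le2^{-n}\prod_{\ell=1}^d\sum_{i\le n}2^{2\beta_\ell i}
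=c\,2^{-2\alpha n}.
\]

For $S\subseteq(\Z^d)^2$, define $\rho(S)\ge0$ by
\[
\rho(S)^2:=\sup_{u\in[0,T]}\sum_{(\bj,\bk)\in S}w_\bj\,|\Psi_{\bj,\bk}(u)| .
\]
It is finite by \eqref{eq:A} and \eqref{eq:C} with $J=0$. The next lemma is the key
estimate.

\begin{Lemma}\label{lem:key}
For all $S\subseteq(\Z^d)^2$ and $0\le s\le t\le T$,
\[
\|\Pi_S(K_t-K_s)\|_2^2\le c\,\rho(S)^2\,(t-s).
\]
\end{Lemma}

\begin{proof}
Apply Parseval's identity and \eqref{eq:coefpsi}, then bound one of the two factors
of each square by \eqref{eq:B}:
\[
\sum_{(\bj,\bk)\in S}2^{2\bbeta\cdot\bj}\Big(\int_s^t\Psi_{\bj,\bk}(u)\,du\Big)^2
\le c\int_s^t\sum_{(\bj,\bk)\in S}w_\bj\,|\Psi_{\bj,\bk}(u)|\,du
\le c\,\rho(S)^2(t-s).\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:max}
\begin{enumerate}[(i)]
\item For every $S\subseteq(\Z^d)^2$, the process $X^S$ has a continuous version,
and, for all real $q\ge4$,
\[
\big(\E\,\|X^S\|_{[0,T],\infty}^q\big)^{1/q}\le c\,q^{d/2}\rho(S).
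\]
\item If $(S_N)_{N\in\N}$ is a sequence of sets with $\rho(S_N)=O(2^{-\alpha N})$,
then almost surely
\[
\sup_{N\in\N}\frac{\|X^{S_N}\|_{[0,T],\infty}}
{(\log(2+N))^{d/2}\,2^{-\alpha N}}<\infty .
\]
\end{enumerate}
\end{Prop}

\begin{proof}
(i) By Lemma~\ref{lem:key} and hypercontractivity \eqref{eq:hyper}, for
$s,t\in[0,T]$,
\[
\|X^S(t)-X^S(s)\|_{L^q(\Omega)}\le c\,q^{d/2}\rho(S)\,|t-s|^{1/2}.
\]
With $q=4$, Kolmogorov's criterion provides a continuous version. For $n\ge0$, let
\[
D_n:=\max_{1\le i\le2^n}\big|X^S(iT2^{-n})-X^S((i-1)T2^{-n})\big| .
\]
Bounding the $q$th power of this maximum by the sum of the $q$th powers, we get
\[
\|D_n\|_{L^q(\Omega)}\le c\,q^{d/2}\rho(S)\,2^{n/q-n/2}
\le c\,q^{d/2}\rho(S)\,2^{-n/4}.
\]
Since $X^S(0)=0$, the binary expansion of $t/T$ and continuity give
$|X^S(t)|\le\sum_{n\ge0}D_n$ on $[0,T]$. Summing over $n$ proves (i).

(ii) By (i), there is $A>0$, independent of $N$ and $q\ge4$, such that the $L^q$
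norm of $\|X^{S_N}\|_{[0,T],\infty}$ is at most $Aq^{d/2}2^{-\alpha N}$. Markov's
inequality with $q=4\log(2+N)\ge4$ gives
\[
\mathbb P\big(\|X^{S_N}\|_{[0,T],\infty}>eA\,q^{d/2}2^{-\alpha N}\big)
\le e^{-q}=(2+N)^{-4},
\]
and the Borel--Cantelli lemma concludes.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:rate}]
Choose $T$ with $I\subseteq[0,T]$. For $J\in\N$, we have $X-X_J=X^{S_J}$, where
$S_J:=\{(\bj,\bk):m(\bj)\ge J\}$. By \eqref{eq:A} and \eqref{eq:C},
$\rho(S_J)\le c\,2^{-\alpha J}$. Apply Proposition~\ref{prop:max}(ii).
\end{proof}

The two remarks below are not needed in the sequel.

\begin{Rmk}
The wavelet series of the error also converges uniformly. For fixed $\bj$,
\eqref{eq:A} gives
$\E\sum_\bk|\varepsilon_{\bj,\bk}|\,\|\mathcal K_{\bj,\bk}\|_{[0,T],\infty}<\infty$.
By Proposition~\ref{prop:max}(i), the uniform norm of the sum over $\bk$ has
expectation at most $c\,w_\bj^{1/2}$, and $\sum_\bj w_\bj^{1/2}<\infty$ by the
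computation that gave \eqref{eq:C}. Hence, almost surely and uniformly on $[0,T]$,
\[
X=X_J+\sum_{\bj:\,\max_\ell j_\ell\ge J}\ \sum_{\bk\in\Z^d}
\varepsilon_{\bj,\bk}\,\mathcal K_{\bj,\bk}.
\]
\end{Rmk}

\begin{Rmk}
Beyond orthonormality and \eqref{eq:coefpsi}, this section only uses
$M(\psi_{h_\ell})<\infty$. If $\psi$ is bounded, compactly supported and of
integral zero, then $\psi_h(x)=O((1+|x|)^{h-5/2})$, and this condition holds. So
Theorem~\ref{thm:rate} is also true for the Haar and Daubechies multiresolution
analyses.
\end{Rmk}

\section{Proof of Theorem \ref{thm:trunc}}\label{sec:trunc}

The error in Theorem~\ref{thm:trunc} is $X^{\mathcal S_N^c}$, where
$\mathcal S_N^c:=(\Z^d)^2\setminus\mathcal S_N$. By
Proposition~\ref{prop:max}(ii), the theorem follows from the next lemma.

\begin{Lemma}
For all $N\in\N$, one has $\rho(\mathcal S_N^c)^2\le c\,2^{-2\alpha N}$.
\end{Lemma}

\begin{proof}
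Let $\eta:=\min(1,b,b',g)$ and $R:=2^{\eta N}$, and fix $u\in[0,T]$. Every
$(\bj,\bk)\notin\mathcal S_N$ satisfies one of the following conditions:
\begin{enumerate}[(a)]
\item $m(\bj)\ge N$;
\item $m(\bj)<N$, and $j_\ell<-R$ for some $\ell$;
\item $T+|2^{j_\ell}u-k_\ell|\ge R$ for some $\ell$.
\end{enumerate}
Indeed, if (a) and (b) fail, then $-R\le j_\ell<N$ for all $\ell$, so it is the
constraint on $\bk$ that is violated. If $\max_\ell j_\ell\ge0$, some $\ell$ has
$|k_\ell|>2^{N+1}T$, whereas $2^{j_\ell}u\le2^NT$. If $\max_\ell j_\ell<0$, some
$\ell$ has $|k_\ell|>2^{Ng}$, whereas $2^{j_\ell}u\le T$. In both cases (c) holds.

We now sum $w_\bj|\Psi_{\bj,\bk}(u)|$ over each class. By \eqref{eq:A} and
\eqref{eq:C}, class (a) contributes at most $c\,2^{-2\alpha N}$. By \eqref{eq:A}
and $w_\bj\le2^{2\bbeta\cdot\bj}$, summing geometric series shows that class (b)
contributes at most
\[
c\,2^{2\beta N}\sum_{\ell=1}^d2^{-2\beta_\ell R}\le c\,2^{-N},
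\]
since $R$ grows exponentially with $N$. On class (c), we have
\[
|\Psi_{\bj,\bk}(u)|\le2^{-N}\sum_{\ell=1}^d
\big(T+|2^{j_\ell}u-k_\ell|\big)^{1/\eta}\,|\Psi_{\bj,\bk}(u)| .
\]
The functions $(T+|x|)^{1/\eta}\psi_{h_\ell}(x)$ decrease rapidly. By
\eqref{eq:M}, the sum of the right-hand side over $\bk\in\Z^d$ is therefore at most
$c\,2^{-N}$. So class (c) contributes at most
$c\,2^{-N}\sum_\bj w_\bj\le c\,2^{-N}$. These bounds do not depend on $u$, and
$2\alpha<1$.
\end{proof}

\appendix

\section{Standard facts on multiple Wiener integrals and continuity}\label{app}

\noindent\textbf{Isometry and hypercontractivity}
\cite[Section 2.7 and Corollary 2.8.14]{NP}. The map $I_d$ is linear. For every
$f\in L^2(\R^d)$, symmetric or not, and every real $q\ge2$,
\begin{equation}\label{eq:hyper}
\|I_d(f)\|_{L^q(\Omega)}\le(q-1)^{d/2}\|I_d(f)\|_{L^2(\Omega)}
\le\sqrt{d!}\;q^{d/2}\,\|f\|_2 .
\end{equation}

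\noindent\textbf{Kolmogorov's criterion} \cite[Theorem I.2.1]{RY}. A real process
$Y$ on $[0,T]$ which satisfies $\E|Y(t)-Y(s)|^4\le A|t-s|^2$ for some constant $A$
and all $s,t$ has a continuous version.

\medskip
\noindent\textbf{Wick's formula} \cite[Theorem 3.4 and Chapter 7]{Jan}. This is
only used to relate $\sigma_{J,\bk}$ to usual FARIMA sequences. If
$f_1,\dots,f_d\in L^2(\R)$ and $Z_\ell:=I_1(f_\ell)$, then
\begin{equation}\label{eq:wick}
I_d(f_1\otimes\dots\otimes f_d)=\sum_{P}\
\prod_{\{\ell,\ell'\}\in P,\ \ell<\ell'}\big(-\E[Z_\ell Z_{\ell'}]\big)
\prod_{\{\ell\}\in P}Z_\ell ,
\end{equation}
where $P$ ranges over the partitions of $\{1,\dots,d\}$ into pairs and singletons.

\begin{thebibliography}{99}

\bibitem{AE} A. Ayache and Y. Esmili. Wavelet-type expansion of the generalized
Rosenblatt process and its rate of convergence. \emph{J. Fourier Anal. Appl.} 26,
2020.

\bibitem{AHL} A. Ayache, J. Hamonier and L. Loosveldt. Wavelet-type expansion of
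generalized Hermite processes with rate of convergence. arXiv:2303.05320, 2023.
Statement numbers refer to this preprint.

\bibitem{AHL2} A. Ayache, J. Hamonier and L. Loosveldt. Numerical simulation of
generalized Hermite processes. arXiv:2503.24136, 2025.

\bibitem{BT} S. Bai and M. S. Taqqu. Generalized Hermite processes, discrete chaos
and limit theorems. \emph{Stochastic Process. Appl.} 124:1710--1739, 2014.

\bibitem{Dau} I. Daubechies. \emph{Ten Lectures on Wavelets}. SIAM, 1992.

\bibitem{DEL} T. Devos, C. Esser and L. Loosveldt. A wavelet-type decomposition of
Gaussian fields with stationary increments and binary self-similarity.
arXiv:2611.37410, 2026.

\bibitem{DM} R. L. Dobrushin and P. Major. Non-central limit theorems for
non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete}
50:27--52, 1979.

\bibitem{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University
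Press, 1997.

\bibitem{KOP} Yu. Kozachenko, A. Olenko and O. Polosmak. On convergence of general
wavelet decompositions of nonstationary stochastic processes. \emph{Electron. J.
Probab.} 18(69):1--21, 2013.

\bibitem{MVN} B. B. Mandelbrot and J. W. Van Ness. Fractional Brownian motions,
fractional noises and applications. \emph{SIAM Rev.} 10:422--437, 1968.

\bibitem{MST} Y. Meyer, F. Sellan and M. S. Taqqu. Wavelets, generalized white
noise and fractional integration: the synthesis of fractional Brownian motion.
\emph{J. Fourier Anal. Appl.} 5:465--494, 1999.

\bibitem{NP} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin
Calculus}. Cambridge University Press, 2012.

\bibitem{Pip} V. Pipiras. Wavelet-type expansion of the Rosenblatt process.
\emph{J. Fourier Anal. Appl.} 10:599--634, 2004.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian
Motion}. Third edition, Springer, 1999.

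\bibitem{SKM} S. G. Samko, A. A. Kilbas and O. I. Marichev. \emph{Fractional
Integrals and Derivatives}. Gordon and Breach, 1993.

\bibitem{Taq} M. S. Taqqu. Convergence of integrated processes of arbitrary Hermite
rank. \emph{Z. Wahrsch. Verw. Gebiete} 50:53--83, 1979.

\end{thebibliography}

\end{document}
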